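\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{url}
\usepackage{algpseudocode,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\ww}{\mathrm{w}}

\title[A structure theorem for all rooted phylogenetic networks]
{A structure theorem for all rooted phylogenetic networks and the complexity of counting their trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

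\begin{abstract}
Hayamizu's structure theorem expresses the set of subdivision trees of a binary tree-based phylogenetic network as a direct product. We prove a unique prime factorization theorem for every rooted phylogenetic network, with no condition on degrees. It applies to the spanning trees with the fewest leaves, which are the subdivision trees whenever these exist. The prime factors are of three explicit kinds, generalizing M-fences, crowns and W-fences. For all networks we obtain enumeration with linear delay after one matching computation, polynomial time optimization, and a counting formula that is exponential only in the number of certain multifurcations within one factor. This dependence is optimal under the counting exponential time hypothesis, and counting becomes \#P-complete as soon as any one vertex type of out-degree at least three is added to the binary types. We also show that the product structure does not pass to base trees: in binary networks, the map from subdivision trees to base trees can simulate any tuple of Boolean formulas. Consequently, counting base trees, or non-isomorphic subdivision trees, is \#P-hard, is NP-hard to approximate within $2^{n^{1-\varepsilon}}$ on $n$ vertices, and belongs to \#P if and only if $\mathrm{NP}=\mathrm{UP}$. This answers questions of Francis and Steel, of Pons, Semple and Steel, and of Hayamizu.
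\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A phylogenetic network records events such as hybridization, and one often wants to know which trees could form its backbone. Francis and Steel \cite{FS} called a network \emph{tree-based} if it has a \emph{subdivision tree}, that is, a spanning tree with the same root and leaves. Hayamizu \cite[Theorems 4.2 and 4.8]{H} proved that a binary network decomposes uniquely into maximal zig-zag trails, and that its set of subdivision trees is a direct product of explicit families, one for each trail. She deduced optimal algorithms for five computational problems, and observed that the results persist for \emph{almost-binary} networks, in which all in-degrees and out-degrees are at most two.

The theorem has since been applied to ranking trees \cite{HM}, and extended to spanning subnetworks \cite{SH} and to almost-binary networks with several roots \cite{Suzuki}. Closest to the present paper is the work of Pons, Vives L\'opez, Murakami and van Iersel \cite{PVMI}. They decompose a non-binary network by merging overlapping zig-zag trails. From this they derive a counting formula and forbidden substructures for \emph{semi-binary} networks, where in-degrees are arbitrary but out-degrees are still at most two. The descriptions of the set of trees in these papers thus all exclude multifurcations. They also treat a tree as a set of arcs, although different sets of arcs can represent the same evolutionary history.

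Our first main result (Theorem~\ref{thm:structure}) strengthens the structure theorem in three ways. It allows arbitrary degrees. It covers networks that are not tree-based, by describing the spanning trees with the fewest leaves. Finally, its factors are prime and unique, so that it determines \emph{every} direct product decomposition of the set of trees. The factors live on sets of arcs that we call M-blocks, C-blocks and W-blocks. We construct them from the classical Dulmage--Mendelsohn decomposition \cite{DM} of a bipartite graph introduced by Jetten and van Iersel \cite{JI}.

For the \textbf{counting problem}, the theorem leads to a formula for the number of subdivision trees of any network. Given the blocks, it is evaluated in $O(2^{\kappa}|A(N)|)$ time, where $\kappa$ is the largest number of multifurcating omnians in one block (Corollary~\ref{cor:count}). Here an omnian is a non-leaf vertex all of whose children are reticulations. We complement the formula with a matching conditional lower bound and a dichotomy by vertex degrees (Theorem~\ref{thm:dichotomy}). This settles the complexity of the non-binary counting problem, which was left open in \cite{PSS}.

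The \textbf{enumeration problem} can be solved for every network with linear delay after one matching computation, and the \textbf{optimization problem} in polynomial time. If no omnian has out-degree above two, then all five time bounds of \cite{H} continue to hold, including those for the \textbf{decision/search} and \textbf{deviation quantification problems}. This class properly contains both the almost-binary and the semi-binary networks.

Our second main result (Theorem~\ref{thm:universal}) concerns the \textbf{base tree counting problem} of \cite{FS}, which Hayamizu \cite[Section 7.2]{H} conjectured to be \#P-complete. We construct binary networks whose subdivision trees correspond to the inputs of given Boolean formulas, and whose base trees correspond to the outputs. It follows that the problem is \#P-hard, and that it is \#P-complete in the strict sense, which includes membership in \#P, if and only if $\mathrm{NP}=\mathrm{UP}$ (Theorem~\ref{thm:base}). The same holds for counting non-isomorphic subdivision trees, the other counting problem left open in \cite{H}.

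Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:problems} states the problems and reviews what is known. The two main results are proved in Section~\ref{sec:main}. Section~\ref{sec:alg} contains the algorithms and Section~\ref{sec:hard} the lower bounds. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We write $V(N)$ and $A(N)$ for the vertex set and arc set of a digraph $N$. An arc $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. The \emph{type} of a vertex is the pair (in-degree, out-degree).

\begin{definition}
Let $X$ be a non-empty finite set. A \emph{rooted phylogenetic $X$-network}, or \emph{network}, is a finite simple acyclic digraph with a unique vertex of in-degree zero (the \emph{root}) and no vertex of type $(1,1)$, whose vertices of out-degree zero (the \emph{leaves}) are the elements of $X$ and have in-degree one. It is \emph{binary} if the root has out-degree at most two and every other non-leaf vertex has type $(1,2)$ or $(2,1)$.
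\end{definition}

A \emph{reticulation} is a vertex of in-degree at least two. An \emph{omnian} is a non-leaf vertex all of whose children are reticulations \cite{JI}. We let $k(N)$ be the number of omnians of out-degree at least three.

A \emph{spanning tree} of $N$ is a set $T\subseteq A(N)$ containing exactly one arc into each non-root vertex. Since $N$ is acyclic, $(V(N),T)$ is then a rooted tree. A \emph{dummy leaf} of $T$ is a vertex outside $X$ that is the tail of no arc of $T$.

\begin{definition}
The \emph{deviation} $\delta(N)$ is the least number of dummy leaves of a spanning tree of $N$, and $\cT(N)$ is the set of spanning trees attaining it. A spanning tree without dummy leaves is a \emph{subdivision tree}, and $N$ is \emph{tree-based} if it has one. Suppressing the vertices of type $(1,1)$ in a subdivision tree gives a \emph{base tree} of $N$.
\end{definition}

Isomorphisms between trees are required to fix $X$ pointwise, and isomorphic base trees are regarded as equal. Following \cite{H}, we write $\alpha(N)$ for the number of subdivision trees, $\ha(N)$ for the number of their isomorphism classes, and $\beta(N)$ for the number of base trees.

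In a binary network, the \emph{maximal zig-zag trails} are the classes of the equivalence relation on arcs generated by having the same head or the same tail. Each is a cyclic or a linear sequence of arcs. A cyclic one is a \emph{crown}. A linear one is an \emph{M-fence}, \emph{N-fence} or \emph{W-fence} according as two, one or none of its two ends is a head.

For families $\cS$ and $\cS'$ on disjoint ground sets, put $\cS\times\cS'=\{S\cup S' : S\in\cS,\ S'\in\cS'\}$. A non-empty family $\cS$ on a ground set $E$ \emph{splits along} $P\subseteq E$ if
\[
(S\cap P)\cup(S'\setminus P)\in\cS\qquad\text{for all } S,S'\in\cS .
\]
Equivalently, $\cS$ is the product of a family on $P$ and a family on $E\setminus P$. In that case the restriction $\{S\cap Z: S\in \cS\}$ to any $Z\subseteq E$ splits along $P\cap Z$. We call $\cS$ \emph{prime} if $|\cS|\ge2$ and $\cS$ splits along no non-empty proper subset of $E$.

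As in \cite{H}, arithmetic operations have unit cost in our running times; all integers that occur have polynomially many bits. \#P-hardness refers to polynomial time Turing reductions, and \emph{\#P-complete} means \#P-hard and in \#P. The class UP consists of the languages accepted by nondeterministic polynomial time machines with at most one accepting computation on each input. The hypothesis \#ETH asserts that, for some $c>0$, the satisfying assignments of $n$-variable 3-CNF formulas cannot be counted in time $O(2^{cn})$.

\section{Problems and related work}\label{sec:problems}

\subsection{Decision/search and deviation quantification problems}
\begin{problem}\label{p:dev}
Given a network $N$, compute $\delta(N)$ and a member of $\cT(N)$.
\end{problem}
This includes deciding whether $N$ is tree-based. The number $\delta(N)$ also equals the least number of leaves that must be attached to make $N$ tree-based, and it can be computed by bipartite matching \cite{FSS,PSS}. Linear time suffices for almost-binary networks \cite{H}.

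\subsection{Counting problem}
\begin{problem}\label{p:count}
Given a network $N$, compute $\alpha(N)$.
\end{problem}
Product formulas are known for binary \cite{PSS,H}, almost-binary \cite{H} and semi-binary networks \cite{PVMI}. The general case was posed in \cite{PSS}.

\subsection{Enumeration and optimization problems}
\begin{problem}\label{p:list}
Given a network $N$, list the members of $\cT(N)$.
\end{problem}
\begin{problem}\label{p:opt}
Given a network $N$ and $w\colon A(N)\to\mathbb{R}$, find $T\in\cT(N)$ maximizing $\sum_{a\in T}w(a)$.
\end{problem}
For almost-binary tree-based networks these are solved in \cite{H} with linear delay and in linear time, respectively. The \emph{delay} is the time from one output to the next output or to termination.

\subsection{Counting up to isomorphism}
\begin{problem}\label{p:base}
Given a binary network $N$, compute $\ha(N)$ or $\beta(N)$.
\end{problem}
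Besides posing this problem, Hayamizu \cite{H} asked for criteria for $\alpha(N)=\ha(N)$ and for $\ha(N)=\beta(N)$. Anaya et al.\ \cite{Anaya} proved that it is NP-hard to decide whether a given tree is a base tree. Linz, St.~John and Semple \cite{LSS} proved \#P-hardness of counting \emph{displayed} trees, whose embeddings need not be spanning. Neither statement determines the complexity of Problem~\ref{p:base}.

\section{Main results}\label{sec:main}

\subsection{Canonical decomposition of rooted phylogenetic networks}

Let $O$ and $R$ be disjoint copies of the sets of omnians and of reticulations of a network $N$. Let $B$ be the bipartite graph on $O\cup R$ whose edges are the arcs leaving omnians, and let $\nu(B)$ be its maximum matching size. The following lemma is a form of the matching characterizations in \cite{JI,FSS,PSS}.

\begin{lemma}\label{lem:matching}
We have $\delta(N)=|O|-\nu(B)$. A spanning tree belongs to $\cT(N)$ if and only if it contains a maximum matching of $B$.
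\end{lemma}
\begin{proof}
A vertex with a child of in-degree one is never a dummy leaf, so all dummy leaves are omnians. The arcs of a spanning tree $T$ have distinct heads. Hence the number of omnians that are not dummy leaves of $T$ equals the largest size of a matching of $B$ contained in $T$. Finally, every matching extends to a spanning tree, by choosing any arc into each remaining non-root vertex.
\end{proof}

Let $R_\mm\subseteq R$ and $O_\ww\subseteq O$ consist of the vertices missed by at least one maximum matching of $B$. Let $O_\mm$ be the set of neighbours of $R_\mm$, and $R_\ww$ the set of neighbours of $O_\ww$. Put $O_\cc=O\setminus(O_\mm\cup O_\ww)$ and $R_\cc=R\setminus(R_\mm\cup R_\ww)$. For $*\in\{\mm,\cc,\ww\}$, let $B_*$ be the subgraph of $B$ induced by $O_*\cup R_*$.

\begin{theorem}[Dulmage and Mendelsohn \cite{DM}; see {\cite[Section 3.2]{LP}}]\label{thm:DM}
The graphs $B_\mm,B_\cc,B_\ww$ are vertex-disjoint, and the following hold.
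\begin{enumerate}
\item[(D1)] The maximum matchings of $B$ are exactly the unions of a matching of $B_\mm$ covering $O_\mm$, a perfect matching of $B_\cc$, and a matching of $B_\ww$ covering $R_\ww$.
\item[(D2)] Every non-empty $Y\subseteq O_\mm$ has more than $|Y|$ neighbours in $B_\mm$. Every non-empty $Y\subseteq R_\ww$ has more than $|Y|$ neighbours in $B_\ww$.
\end{enumerate}
\end{theorem}

Let $B'_\cc$ be obtained from $B_\cc$ by deleting the edges that lie in no perfect matching of $B_\cc$.

\begin{definition}\label{def:blocks}
The \emph{blocks} of $N$ are the following sets of arcs.
\begin{itemize}
\item An \emph{M-block} consists of all arcs of $N$ that enter the reticulations of one component of $B_\mm$. The component may be a single reticulation, and arcs whose tails are not omnians are included.
\item A \emph{C-block} is the edge set of a component of $B'_\cc$ with at least two edges.
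\item A \emph{W-block} is the edge set of a component of $B_\ww$.
\end{itemize}
The set $F$ of \emph{forced arcs} consists of the arcs whose heads are not reticulations and the edges that form a component of $B'_\cc$ on their own.
\end{definition}

The blocks and $F$ are pairwise disjoint and depend only on $N$. By the \emph{heads} of a block $Z$ we mean the heads of its arcs, and by its \emph{omnians} we mean the omnians that are tails of its arcs. Together these are exactly the vertices of the component that defines $Z$. For an M-block, this holds because $O_\mm$ contains all neighbours of $R_\mm$.

\begin{definition}\label{def:adm}
A subset $S$ of a block $Z$ is \emph{admissible} if it has exactly one arc into each head of $Z$ and if, out of each omnian of $Z$, it has
\[
\begin{cases}
\text{at least one arc} & \text{when $Z$ is an M-block},\\
\text{exactly one arc} & \text{when $Z$ is a C-block},\\
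\text{at most one arc} & \text{when $Z$ is a W-block}.
\end{cases}
\]
The family of admissible subsets of $Z$ is denoted by $\cS(Z)$.
\end{definition}

\subsection{Prime factorization of the set of trees}

A \emph{star} of a block $Z$ is the set of all arcs of $Z$ into one of its heads, or out of one of its omnians. Arcs that merely share a non-omnian tail do not form a star.

\begin{lemma}\label{lem:star}
Let $Z$ be a block.
\begin{enumerate}
\item[(a)] Every head of $Z$ is entered by at least two arcs of $Z$. If $Z$ is not a W-block, then every omnian of $Z$ is left by at least two arcs of $Z$.
\item[(b)] For every $e\in Z$ there is $S\in\cS(Z)$ such that $S\cap\Delta=\{e\}$ for each star $\Delta$ containing $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An M-block contains all arcs into its heads, which are reticulations. For omnians of M-blocks and heads of W-blocks, apply (D2) with $|Y|=1$. If a vertex has degree one in $B'_\cc$, then its edge lies in every perfect matching of $B_\cc$. That edge is therefore a whole component of $B'_\cc$, and the vertex is in no C-block.

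(b) Write $e=(u,r)$. If $Z$ is a C-block, restrict to $Z$ a perfect matching of $B_\cc$ that contains $e$.

If $Z$ is a W-block, delete $u$ and $r$ from its component. By (D2) and Hall's theorem, some matching of what remains covers all remaining heads. Add $e$ to it.

If $Z$ is an M-block, delete $r$ from its component, and delete $u$ from $O$ if it is an omnian. By (D2) and Hall's theorem, some matching of what remains covers all remaining omnians. Add $e$. For each head not yet entered, add an arc into it whose tail is not $u$; this is possible because a reticulation has two distinct parents. The result is admissible, and $e$ is its only arc with head $r$ and its only arc with tail $u$.
\end{proof}

\begin{theorem}[\textbf{Structure theorem for rooted phylogenetic networks}]\label{thm:structure}
Let $N$ be any rooted phylogenetic network, with blocks $Z_1,\dots,Z_\ell$ and set of forced arcs $F$. Then
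\begin{equation}\label{eq:product}
\cT(N)=\{F\}\times\cS(Z_1)\times\dots\times\cS(Z_\ell).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] An arc lies in every member of $\cT(N)$ if and only if it is in $F$. It lies in some but not all members if and only if it is in a block.
\item[(ii)] Each $\cS(Z_i)$ is prime, and $\cT(N)$ splits along a set $P\subseteq A(N)$ if and only if each block is contained in $P$ or disjoint from $P$.
\item[(iii)] Up to the order of the factors, \eqref{eq:product} is the only expression of $\cT(N)$ as a product of a one-member family and prime families.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $T\in\cT(N)$. By Lemma~\ref{lem:matching}, $T$ contains a maximum matching $M$ of $B$. By (D1), $M$ covers $R_\cc\cup R_\ww$, so the arcs of $T$ into these vertices are those of $M$. They consist of the one-edge components of $B'_\cc$ and an admissible subset of each C-block and each W-block. The arcs of $T$ into $R_\mm$ lie in M-blocks and include a matching covering $O_\mm$, so they form an admissible subset of each M-block. The other arcs of $T$ are precisely the arcs into non-reticulations. Thus $T$ belongs to the right-hand side of \eqref{eq:product}.

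Conversely, a member of the right-hand side has exactly one arc into each non-root vertex. Exactly $|O_\mm|+|O_\cc|+|R_\ww|$ omnians are tails of its arcs, and this number is $\nu(B)$ by (D1). So it lies in $\cT(N)$, which proves \eqref{eq:product}.

By Lemma~\ref{lem:star}(b), each arc $e$ of a block lies in an admissible set. By Lemma~\ref{lem:star}(a), so does another arc with the same head, and that set avoids $e$. This gives (i), and also $|\cS(Z_i)|\ge2$.

Suppose that $\cS(Z)$ splits along a non-empty proper subset $P$ of a block $Z$. The graph defining $Z$ is connected, so any two arcs of $Z$ are linked by a chain of intersecting stars. Hence some star $\Delta$ contains arcs $e\in P$ and $e'\notin P$. By Lemma~\ref{lem:star}(b) there are $S,S'\in\cS(Z)$ with $S\cap\Delta=\{e\}$ and $S'\cap\Delta=\{e'\}$. Then
\[
(S\cap P)\cup(S'\setminus P)\qquad\text{and}\qquad(S'\cap P)\cup(S\setminus P)
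\]
are both admissible. The first has two arcs in $\Delta$ and the second has none. No star allows both values in Definition~\ref{def:adm}, a contradiction. So $\cS(Z)$ is prime. If $\cT(N)$ splits along $P\subseteq A(N)$, then its restriction $\cS(Z_i)$ splits along $P\cap Z_i$, which must therefore be $\emptyset$ or $Z_i$. The converse follows from \eqref{eq:product}. This proves (ii).

Finally, consider any factorization as in (iii), and let $\cS'$ be one of its prime factors, with ground set $Z'$. Then $\cS'$ is the restriction of $\cT(N)$ to $Z'$. Since $|\cS'|\ge2$, the set $Z'$ meets a block $Z$ by (i). Since $\cT(N)$ splits along $Z'$, we get $Z\subseteq Z'$ by (ii). Now $\cS'$ splits along $Z$, so $Z'=Z$ and $\cS'=\cS(Z)$. Every block arises in this way, because by (i) each of its arcs belongs to the ground set of a prime factor. The remaining factor must then be $\{F\}$.
\end{proof}

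\begin{corollary}\label{cor:dev}
The deviation $\delta(N)$ is the sum, over the W-blocks, of the number of omnians minus the number of heads. In particular, $N$ is tree-based if and only if it has no W-block.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:matching} and (D1) give $\delta(N)=|O_\ww|-|R_\ww|$. Each W-block contributes a positive amount by (D2).
\end{proof}

\begin{remark}\label{rem:binary}
If $N$ is binary, the components of $B$ are paths and cycles. The C-blocks are then the crowns, and the W-blocks are the W-fences. The M-blocks are the M-fences with at least four arcs, less their two end arcs. No other trail contains a block. Thus \eqref{eq:product} and Corollary~\ref{cor:dev} specialize to the product formula and the deviation formula of \cite{H}.

In general, blocks can be much finer than the merged trails of \cite{PVMI}. Suppose that two vertices each have a leaf child and are the only parents of $n$ common children. The arcs leaving them form one merged trail, but contain $n$ M-blocks.
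\end{remark}

The next lemma describes the blocks of tree-based networks more closely. For an M-block or C-block $Z$, let $K_Z$ be the set of its omnians that are tails of at least three arcs of $Z$. By Lemma~\ref{lem:star}(a), each other omnian of $Z$ is the tail of exactly two. Let $G_Z$ be the multigraph on the heads of $Z$ in which each such omnian is an edge, joining the heads of its two arcs. We call a C-block a \emph{crown} if it is a cycle of $B$.

\begin{lemma}\label{lem:forest}
If $Z$ is an M-block, or a C-block other than a crown, then $G_Z$ is a forest.
\end{lemma}
\begin{proof}
Suppose that $G_Z$ has a cycle, with edge set $Y$ and vertex set $Y'$. Then $|Y|=|Y'|$, and all arcs of $Z$ out of $Y$ end in $Y'$. For an M-block this contradicts (D2). For a C-block, every perfect matching of $B_\cc$ matches $Y$ onto $Y'$. Hence no edge of $B'_\cc$ joins $Y'$ to an omnian outside $Y$, and by connectedness $Z$ is a crown.
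\end{proof}

\subsection{Universality of the map from subdivision trees to base trees}

We now show that the way in which subdivision trees collapse to base trees is essentially arbitrary, even for binary networks. A four-arc crown can act as an optional transposition of two lineages, as in the universal networks of \cite{Huniv,Zhang}. The new ingredient below is a way of making one long crown control arbitrarily many transpositions, at different depths of the network.

\begin{theorem}[\textbf{Universality}]\label{thm:universal}
Let $f=(f_1,\dots,f_m)$ be a tuple of Boolean formulas in $x_1,\dots,x_n$, each of depth at most $d$, built from negations and binary conjunctions and disjunctions. In time polynomial in $n$, $m$ and $4^d$, one can construct a binary tree-based network $N_f$ with a bijection $\xi\mapsto T_\xi$ from $\{0,1\}^n$ to $\cT(N_f)$, such that the following are equivalent for all $\xi,\eta$:
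\begin{enumerate}
\item[(a)] $f(\xi)=f(\eta)$;
\item[(b)] $T_\xi$ and $T_\eta$ are isomorphic;
\item[(c)] $T_\xi$ and $T_\eta$ have the same base tree.
\end{enumerate}
In particular, $\ha(N_f)=\beta(N_f)=|f(\{0,1\}^n)|$.
\end{theorem}

We use the following form of Barrington's theorem.

\begin{theorem}[Barrington \cite{Barrington}]\label{thm:barrington}
Given a formula $g$ of depth $d$, one can construct, in time polynomial in $4^d$ and the size of $g$, a sequence of at most $4^d$ triples $(i,\sigma_0,\sigma_1)$ with the following property. Each $\sigma_0,\sigma_1$ is a permutation of five points, and the ordered product of the permutations $\sigma_{\xi_i}$ is a fixed $5$-cycle if $g(\xi)=1$ and the identity if $g(\xi)=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
\emph{Step 1: a sequence of conditional transpositions.}
Put $\omega=5m$. An \emph{instruction} $(\lambda;a,b)$ consists of a literal $\lambda$ and distinct $a,b\in\{1,\dots,\omega\}$. It transposes $a$ and $b$ if $\lambda$ is true, and does nothing otherwise. Apply Theorem~\ref{thm:barrington} to the $f_j$ on disjoint sets of five points. Replace each triple $(i,\sigma_0,\sigma_1)$ by at most four instructions with literal $\neg x_i$ that compose to $\sigma_0$, followed by at most four with literal $x_i$ that compose to $\sigma_1$. For each $i$, append two copies of $(x_i;1,2)$, so that every variable occurs. We obtain a sequence of $L\le 8m4^d+2n$ instructions. The permutation $\pi_\xi$ that it performs on input $\xi$ satisfies
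\begin{equation}\label{eq:pi}
\pi_\xi=\pi_\eta\iff f(\xi)=f(\eta).
\end{equation}

\emph{Step 2: the network.}
We build $N_f$ downwards, keeping one dangling arc for each of $\omega$ \emph{wires} and for each of $2n$ \emph{rails}. The rails are indexed by the literals. Start with a rooted binary tree whose tips are $g_1,\dots,g_\omega,c_1,\dots,c_n$. Give $g_a$ a leaf child $y_a$ and the dangling arc of wire $a$. Give $c_i$ the dangling arcs of rails $x_i$ and $\neg x_i$.

We use three gadgets. To say that a wire or rail \emph{enters at $u$ and leaves at $v$} means that its dangling arc receives the head $u$, and that its new dangling arc has tail $v$.
\begin{itemize}
\item $\textsc{Swap}(\lambda;a,b)$ has vertices $p,q,r,s,p',q'$ and arcs
\[
(p,r),\ (r,s),\ (s,p'),\ (p,q'),\ (q,q'),\ (q,p').
\]
Wire $a$ enters at $p$ and leaves at $p'$. Wire $b$ enters at $q$ and leaves at $q'$. Rail $\lambda$ enters at $r$ and leaves at $s$.
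\item $\textsc{Delay}(\lambda;a)$ has vertices $p,r,s,p'$ and arcs $(p,r),(r,s),(s,p'),(p,p')$. Wire $a$ enters at $p$ and leaves at $p'$. Rail $\lambda$ enters at $r$ and leaves at $s$.
\item $\textsc{Pad}_{2h}(a)$, for $h\in\{2,3\}$, is a directed path $v_1,\dots,v_{2h}$ with the additional arcs $(v_j,v_{j+h})$ for $1\le j\le h$. Wire $a$ enters at $v_1$ and leaves at $v_{2h}$.
\end{itemize}
For each instruction $(\lambda;a,b)$ in turn, append a \emph{layer} consisting of
\[
\textsc{Delay}(\neg\lambda;a),\quad \textsc{Pad}_4(b),\quad \textsc{Swap}(\lambda;a,b),\quad\text{and}\quad \textsc{Pad}_6(a')\ \text{ for all } a'\ne a,b,
\]
in this order. Finally, end wire $a$ in a leaf $z_a$, and end both rails of $x_i$ in a reticulation $c_i'$ that has a leaf child.

Every gadget vertex has type $(1,2)$ or $(2,1)$. The gadgets are acyclic, and arcs between them go from earlier to later ones. Each rail passes through a gadget, so there are no parallel arcs. Thus $N_f$ is a binary network with $O(\omega L)$ vertices.

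\emph{Step 3: the subdivision trees.}
Let $T$ be a subdivision tree. It has $2\omega+n$ leaves, and hence $2\omega+n-1$ vertices of out-degree two. The $\omega+n-1$ inner vertices of the initial tree and the vertices $g_1,\dots,g_\omega$ already account for these, since all their children have in-degree one. So every other non-leaf vertex has exactly one incoming and one outgoing arc in $T$. In particular, $T$ contains exactly one of the two arcs out of $c_i$. Define $\xi_i$ so that the literal of that rail is true.

Consider a \textsc{Swap} gadget; its arc $(r,s)$ is always in $T$. If the entering rail arc is in $T$, we find successively
\[
(p,r)\notin T,\quad (p,q')\in T,\quad (q,q')\notin T,\quad (q,p')\in T,\quad (s,p')\notin T,
\]
and so the leaving rail arc is in $T$. If the entering rail arc is not in $T$, each of these six conclusions is reversed.

In a \textsc{Delay} gadget, the same reasoning shows that $T$ contains either both rail arcs together with $(r,s)$ and $(p,p')$, or neither rail arc and the path $p,r,s,p'$. Only one arc enters a \textsc{Pad} gadget, so $T$ restricts to a Hamiltonian path of it, which must be $v_1,\dots,v_{2h}$.

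By induction along the rails, $T$ contains every arc of each true rail and no arc of a false rail, and $T$ is determined by $\xi$. Conversely, for any $\xi$, the arcs just described give each non-root vertex exactly one incoming arc and each non-leaf vertex an outgoing arc. They therefore form a subdivision tree $T_\xi$. This establishes the bijection.

\emph{Step 4: their shapes.}
Consider the layer of $(\lambda;a,b)$, and the paths of $T_\xi$ that cross it.
\begin{itemize}
\item If $\lambda$ is true, the path arriving on wire $a$ visits $4+2$ vertices and departs on wire $b$. The path arriving on wire $b$ visits $4+2$ vertices and departs on wire $a$.
\item If $\lambda$ is false, these paths visit $2+4$ and $4+2$ vertices, respectively, and keep their wires.
\end{itemize}
In both cases the path on any other wire visits six vertices and keeps its wire. If $x_i$ is the variable of $\lambda$, then the path from $c_i$ visits exactly two vertices of the layer, namely $r$ and $s$ of either the \textsc{Swap} or the \textsc{Delay} gadget.

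Hence $T_\xi$ consists of the initial tree, the arcs $(g_a,y_a)$, a path with $6L$ inner vertices from each $g_a$ to $z_{\pi_\xi(a)}$, and a path from each $c_i$ to the child of $c'_i$ whose length does not depend on $\xi$. By \eqref{eq:pi}, (a) implies (b). Clearly (b) implies (c). In the base tree of $T_\xi$, the sibling of $y_a$ is $z_{\pi_\xi(a)}$. So the base tree determines $\pi_\xi$, and (c) implies (a).
\end{proof}

\section{Algorithmic implications of the structure theorem}\label{sec:alg}

All our algorithms begin with Algorithm~\ref{alg:pre}, whose running time we denote by $\mu(N)$.

\begin{algorithm}[ht]
\caption{\textsc{Pre-processing}}\label{alg:pre}
\begin{algorithmic}
\Require a network $N$
\Ensure $\delta(N)$, a tree $T_0\in\cT(N)$, the blocks, and the forced arcs
\State compute a maximum matching $M$ of $B$ and set $\delta(N):=|O|-|M|$
\State extend $M$ to a spanning tree $T_0$
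\State find $R_\mm$ and $O_\ww$ by alternating search from the vertices missed by $M$
\State find $B'_\cc$, and read off the blocks and $F$ from Definition~\ref{def:blocks}
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm for the decision/search and deviation quantification problems}

\begin{proposition}\label{prop:pre}
Algorithm~\ref{alg:pre} solves Problem~\ref{p:dev} and finds the blocks in time
\[
\mu(N)=O\Bigl(\min\bigl\{k(N)+1,\sqrt{|V(N)|}\bigr\}\cdot|A(N)|\Bigr).
\]
If all in-degrees are at most two, then $\mu(N)=O(|A(N)|)$ regardless of the out-degrees.
\end{proposition}
\begin{proof}
Correctness follows from Lemma~\ref{lem:matching} and two standard facts \cite{LP}. A vertex is missed by some maximum matching if and only if an even alternating path joins it to a vertex missed by $M$. An edge of $B_\cc$ lies in a perfect matching if and only if it is in $M$ or on an alternating cycle. Such cycles are detected from the strong components of $B_\cc$, with $M$ oriented towards $O$ and the other edges towards $R$. So everything after the computation of $M$ takes linear time.

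The Hopcroft--Karp algorithm \cite{HK} finds $M$ in $O(\sqrt{|V(N)|}\,|A(N)|)$ time. Now suppose that all degrees on one side of $B$ are at most two. Regard the non-isolated vertices of that side as edges or loops of a multigraph on the other side. In each component choose a spanning tree and, if possible, one further edge. Root the tree at an end of the further edge, or arbitrarily if there is none. Match each non-root vertex with the edge to its parent, and the root with the further edge. In each component this matches all vertices or all edges, so we have found a maximum matching in linear time.

This covers the case of in-degrees at most two. In general, apply the procedure after deleting the $k(N)$ omnians of out-degree at least three. Then restore them and augment at most $k(N)$ times, in linear time each.
\end{proof}

\subsection{Formula and algorithms for the counting problem}

Let $Z$ be an M-block or C-block, let $J\subseteq K_Z$, and let $C$ be a component of $G_Z$. Write $e(C)$ for the number of edges of $C$. Write $d_J(C)$ for the number of arcs of $Z$ whose head is in $C$ and whose tail is either a non-omnian or a member of $K_Z\setminus J$. Let $\kappa(N)$ be the maximum of $|K_Z|$ over these blocks, or zero if there are none. Note that $\kappa(N)\le k(N)$.

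\begin{corollary}\label{cor:count}
For every network $N$ we have $\alpha(N)=\prod_{i=1}^{\ell}\alpha(Z_i)$, where
\begin{equation}\label{eq:count}
\alpha(Z)=
\begin{cases}
0 & \text{if $Z$ is a W-block},\\
2 & \text{if $Z$ is a crown},\\
\displaystyle\sum_{J\subseteq K_Z}(-1)^{|J|}\prod_{C}\bigl(e(C)+d_J(C)\bigr) & \text{otherwise},
\end{cases}
\end{equation}
and $C$ ranges over the components of $G_Z$. Hence Problem~\ref{p:count} can be solved in time $\mu(N)+O(2^{\kappa(N)}|A(N)|)$, which is linear if $k(N)$ is bounded.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:structure} and Corollary~\ref{cor:dev}, it suffices to show that $|\cS(Z)|=\alpha(Z)$ when $Z$ is not a W-block. A crown has two perfect matchings, so assume that $Z$ is not a crown. A C-block has as many omnians as heads. For both kinds of block, therefore, we must count the ways to choose one arc into each head so that every omnian is the tail of at least one chosen arc.

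For $J\subseteq K_Z$, consider the choices that use no arc out of $J$ and at least one arc out of each omnian outside $K_Z$. They are made independently in the components $C$ of $G_Z$, which are trees by Lemma~\ref{lem:forest}. In $C$ we choose $e(C)+1$ arcs, among them at least one for each of the $e(C)$ edges. So exactly one of the following exceptions occurs: both arcs of one edge are chosen, or one of the $d_J(C)$ other available arcs is chosen. Each exception has a unique completion, in which every remaining edge uses the arc into its end farther from the exception. This gives $e(C)+d_J(C)$ choices in $C$. Inclusion--exclusion over $J$ yields \eqref{eq:count}, and each term is evaluated in $O(|Z|)$ time.
\end{proof}

For the block of a binary M-fence with $m$ arcs, the sum has the single term $(m/2-2)+2=m/2$, as in \cite{H}. At the other extreme, for a C-block all of whose omnians lie in $K_Z$, it is Ryser's formula for the permanent \cite{Ryser}. As a small example, let an omnian have three children, each with one further parent that is not an omnian. The six arcs into these children form an M-block with $2^3-1^3=7$ admissible subsets.

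\begin{remark}\label{rem:fpras}
Two recent preprints \cite{OpenAI} and \cite[Theorem 1.2]{ChenLiu} give a fully polynomial randomized approximation scheme for the number of common bases of two matroids with independence oracles. This yields such a scheme for $\alpha(N)$ on all networks. Indeed, the spanning trees are the bases of the partition matroid defined by the heads of the arcs. The sets of $|V(N)|-1$ arcs that include an arc out of every non-leaf vertex are the bases of an elongation of the partition matroid defined by the tails. A set $I$ is independent in the latter if and only if $|I|$ plus the number of non-leaf vertices that are not tails in $I$ is less than $|V(N)|$. The common bases are the subdivision trees. None of our other results depends on these preprints.
\end{remark}

\subsection{Linear delay algorithm for the enumeration problem}

A single block may now have exponentially many admissible subsets, so the factors of \eqref{eq:product} cannot be tabulated as in \cite{H}. We use instead the binary partition method, as Fukuda and Matsui \cite{FM} did for perfect matchings.

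\begin{lemma}\label{lem:another}
Given $T\in\cT(N)$ and $T\subseteq E\subseteq A(N)$, one can find in $O(|A(N)|)$ time a tree $T'\in\cT(N)\setminus\{T\}$ with $T'\subseteq E$, or decide that there is none.
\end{lemma}
\begin{proof}
Each arc $(u',v)\in E\setminus T$ defines a \emph{move}, which replaces the arc $(u,v)\in T$ by $(u',v)$. Represent it by an arc from $u$ to $u'$ in an auxiliary multidigraph $D$. If some move has $u$ of out-degree at least two in $T$, or has $u'$ a dummy leaf of $T$, perform it. Otherwise, if $D$ has a directed cycle, perform all moves on the cycle; they concern distinct heads and together preserve every out-degree. In both cases the number of dummy leaves does not increase, so we obtain a suitable $T'$.

If neither case applies, consider any spanning tree $T'\subseteq E$ other than $T$. It arises from $T$ by a non-empty set of moves. No dummy leaf of $T$ gains an arc. As $D$ is acyclic, some vertex starts one of these moves and ends none. It has out-degree one in $T$, so it is a new dummy leaf. Hence $T'\notin\cT(N)$.
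\end{proof}

Let $\textsc{Try}(E,T)$ be the procedure that runs this test and, if it finds $T'$, pushes $(E,T,T')$ onto a stack.

\begin{algorithm}[ht]
\caption{\textsc{Enumeration}}\label{alg:list}
\begin{algorithmic}
\Require a network $N$
\Ensure all members of $\cT(N)$
\State obtain $T_0$ from Algorithm~\ref{alg:pre}, output $T_0$, and call $\textsc{Try}(A(N),T_0)$
\While{the stack is not empty}
\State pop $(E,T,T')$, output $T'$, and choose $e\in T\setminus T'$
\State $E_1:=E\setminus\{a\ne e : a\text{ has the same head as }e\}$ and $E_2:=E\setminus\{e\}$
\State call $\textsc{Try}(E_1,T)$ and $\textsc{Try}(E_2,T')$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{corollary}\label{cor:list}
For every network $N$, Algorithm~\ref{alg:list} solves Problem~\ref{p:list} with delay $O(|A(N)|)$, after pre-processing in time $\mu(N)$.
\end{corollary}
\begin{proof}
A spanning tree contained in $E$ lies in exactly one of $E_1$ and $E_2$, according as it contains $e$ or not. Also $T\subseteq E_1$ and $T'\subseteq E_2$. So the following invariant holds before each iteration: the families $\{U\in\cT(N): U\subseteq E,\ U\ne T\}$, for $(E,T,T')$ on the stack, partition the set of trees not yet output. Each iteration outputs one tree and takes linear time.
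\end{proof}

\subsection{Algorithm for the optimization problem}

\begin{corollary}\label{cor:opt}
For every network $N$, Problem~\ref{p:opt} reduces to one assignment problem per block, and so can be solved in polynomial time. If $N$ is tree-based and $\kappa(N)=0$, it can be solved in time $\mu(N)+O(|A(N)|)$.
\end{corollary}
\begin{proof}
By \eqref{eq:product} we may optimize in each block separately. In a C-block or W-block, the admissible sets are the matchings covering all heads.

In an M-block, let $w^*(r)$ be the largest weight of an arc into the head $r$, and put $c(u,r)=w^*(r)-w(u,r)\ge0$. An admissible set $S$ contains a matching $M$ covering the omnians of the block, and $w(S)\le\sum_r w^*(r)-c(M)$. Conversely, completing any such $M$ by heaviest arcs gives an admissible set for which equality holds. So it suffices to minimize $c(M)$.

Now let $N$ be tree-based with $\kappa(N)=0$, so that each $G_Z$ is connected. For a C-block, $G_Z$ has as many edges as vertices. By Lemma~\ref{lem:forest} the block is a crown, and we compare its two admissible sets. For an M-block, $G_Z$ is a tree. A matching covering the omnians then misses exactly one head $r$ and is determined by it; call it $M_r$. If an omnian $u$ joins $r$ to $r'$ in $G_Z$, then
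\[
c(M_{r'})=c(M_r)-c(u,r')+c(u,r).
\]
One traversal of $G_Z$ therefore gives all these costs.
\end{proof}

\section{Hardness of the counting problems}\label{sec:hard}

\subsection{A dichotomy for counting subdivision trees}

For a set $\mathcal{D}$ of vertex types other than $(1,1)$, with positive entries, let $\mathcal{N}(\mathcal{D})$ be the class of networks whose root has out-degree at most two and whose other non-leaf vertices have types in $\mathcal{D}$.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal{D}$ contain $(1,2)$ and $(2,1)$. If every type in $\mathcal{D}$ has out-degree at most two, then $\alpha$ is computable in linear time on $\mathcal{N}(\mathcal{D})$. Otherwise, computing $\alpha$ on $\mathcal{N}(\mathcal{D})$ is \#P-complete and, assuming \#ETH, impossible in time $2^{o(\kappa(N))}|A(N)|^{O(1)}$.
\end{theorem}

For a graph $H$ with all degrees in $\{1,2,3\}$, let $\sigma(H)$ be the number of ways to assign each edge to one of its ends so that every vertex of degree at least two receives an edge. This is a variant of counting sink-free orientations, which Bubley and Dyer \cite{BD} proved \#P-complete. We need control of the degrees and of the number of cubic vertices, so we give a direct reduction.

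\begin{lemma}\label{lem:interp}
The number of perfect matchings of a graph $G$ can be computed in polynomial time from polynomially many values $\sigma(H)$, where each $H$ has $O(|E(G)|)$ vertices of degree three.
\end{lemma}
\begin{proof}
Repeatedly delete a vertex of degree one together with its neighbour. If an isolated vertex appears or nothing remains, we are done. Next use the standard vertex splitting (see \cite{DL}): replace a vertex of degree $d\ge4$ by a three-vertex path whose ends inherit two and $d-2$ of its edges. These operations preserve the number of perfect matchings. We may thus assume that all degrees are two or three, at the cost of a constant factor in the number of edges. Let $G$ now have $n$ vertices and $m$ edges, with $n$ even.

Consider the maps $\theta$ that give each edge $e$ a subset $\theta(e)$ of its ends, such that every vertex lies in some $\theta(e)$. Put
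\[
P(x,y)=\sum_\theta x^{|\{e\,:\,\theta(e)=\emptyset\}|}\,y^{|\{e\,:\,|\theta(e)|=1\}|}.
\]
The coefficient of $x^{m-n/2}y^0$ counts the edge covers of size $n/2$, which are the perfect matchings. It suffices to determine $P$.

For $s\ge2$ and $j\ge0$, form $H_{s,j}$ as follows. Replace each edge $uv$ of $G$ by a path with $2j+2$ edges, and attach a pendant path with $s-1$ edges to its middle vertex $z$. This graph has at most $n+m$ vertices of degree three.

The edges of a path of length $t$ can be assigned in exactly $t+1$ ways so that all inner vertices receive one: an initial segment of edges is assigned forwards and the rest backwards. One of these ways serves the first end only, one serves the last end only, and $t-1$ serve neither end. So the pendant path can be completed in $s$ ways if $z$ receives an edge of the $u$--$v$ path, and in one way otherwise. Applying the same observation to the two halves of the $u$--$v$ path, we find that the number of valid assignments within one gadget is
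\[
\begin{cases}
1 & \text{if it serves both $u$ and $v$},\\
s+j & \text{if it serves only $u$, and likewise if it serves only $v$},\\
j^2+(2j+1)s & \text{if it serves neither}.
\end{cases}
\]
The last number equals $(s+j)^2-s(s-1)$. With $Q(t,y)=P(y^2-t,y)$, it follows that
\[
\sigma(H_{s,j})=Q\bigl(s(s-1),\,s+j\bigr).
\]
The polynomial $Q$ has degree at most $m$ in $t$ and at most $2m$ in $y$. For fixed $s$, the values $j=0,\dots,2m$ determine $Q(s(s-1),y)$ by interpolation. The values $s=2,\dots,m+2$ then determine $Q$, and $P(x,y)=Q(y^2-x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
In the first case $k(N)=0$, and Corollary~\ref{cor:count} applies. Otherwise, fix $(p,q)\in\mathcal{D}$ with $q\ge3$. Clearly $\alpha$ is in \#P. Given a graph $H$ from Lemma~\ref{lem:interp} with $t$ vertices of degree three, start with the vertex set $V(H)$ and no arcs, and proceed as follows.
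\begin{enumerate}
\item For each edge $uv$ of $H$, add a reticulation with parents $u,v$ and a leaf child.
\item Give each vertex of degree one in $H$ a leaf child.
\item Give each vertex $u$ of degree three in $H$ exactly $p$ new parents, each with a leaf child.
\item For each such $u$, do the following $q-3$ times. Add vertices $r,r'$ and arcs $(u,r),(r',r)$, give $r$ a leaf child, and give $r'$ two new parents, each with a leaf child.
\item The vertices that still have no parent all have out-degree two. Make them the tips of a new rooted binary tree.
\end{enumerate}
In the resulting network $N$, the $t$ cubic vertices of $H$ have type $(p,q)$, and all other inner vertices have binary types. So $N\in\mathcal{N}(\mathcal{D})$ and $\kappa(N)\le t$.

Each $r'$ has only one child, so a subdivision tree contains $(r',r)$ and avoids $(u,r)$. The parent of each $r'$ and of each cubic vertex can be chosen freely. Choosing parents for the reticulations in (1) amounts to assigning the edges of $H$ to their ends. No dummy leaf arises exactly when every vertex of degree at least two receives an edge. Hence
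\[
\alpha(N)=(2^{q-3}p)^t\,\sigma(H).
\]
Counting perfect matchings is \#P-hard \cite{Valiant}. Assuming \#ETH, it has no $2^{o(n)}$ time algorithm on graphs with $n$ vertices and $O(n)$ edges \cite[Theorem 1.1]{Curticapean}. Both assertions now follow from Lemma~\ref{lem:interp}.
\end{proof}

\subsection{Counting base trees and non-isomorphic subdivision trees}

\begin{theorem}\label{thm:base}
Let $\gamma$ be either $\ha$ or $\beta$. The following hold for binary tree-based networks $N$.
\begin{enumerate}
\item[(i)] Computing $\gamma$ is \#P-hard, and can be done in polynomial time with a \#P oracle.
\item[(ii)] The function $\gamma$ is in \#P, and hence \#P-complete, if and only if $\mathrm{NP}=\mathrm{UP}$.
\item[(iii)] For each fixed $0<\varepsilon<1$, it is NP-hard to approximate $\gamma(N)$ within a factor of $2^{|V(N)|^{1-\varepsilon}}$.
\item[(iv)] Each of the conditions $\gamma(N)=1$, $\alpha(N)=\gamma(N)$ and $\ha(N)=\beta(N)$ is coNP-complete to decide.
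\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi(x_1,\dots,x_n)$ be a 3-CNF formula, bracketed so as to have logarithmic depth. With a new variable $x_0$, put $\psi=x_0\wedge\varphi$ and
\[
f=(\psi),\qquad g=(\psi,\ \psi\wedge x_1,\dots,\psi\wedge x_n),\qquad h=(x_0\wedge\neg\varphi,\ x_1,\dots,x_n).
\]
Theorem~\ref{thm:universal} constructs $N_f$, $N_g$ and $N_h$ in polynomial time, and shows that:
\begin{itemize}
\item $\gamma(N_f)=2$ if $\varphi$ is satisfiable, and $\gamma(N_f)=1$ otherwise;
\item $\gamma(N_g)-1$ is the number of satisfying assignments of $\varphi$;
\item $\gamma(N_h)=\alpha(N_h)$ if and only if $h$ is injective, that is, if and only if $\varphi$ is unsatisfiable.
\end{itemize}
Encode a leaf-labelled rooted tree by its bracket expression, with the children of each vertex ordered by their least descendant leaf. This code is a complete isomorphism invariant. Thus $\gamma(N)$ counts the strings $t$, of polynomially bounded length, for which $(N,t)$ lies in a certain language $\Lambda\in\mathrm{NP}$. The witness for $\Lambda$ is a subdivision tree.

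(i) Hardness follows from $N_g$. Toda and Watanabe \cite{TW} proved that counting polynomially bounded strings that satisfy a predicate in the polynomial hierarchy is possible in polynomial time with a \#P oracle. This applies to $\Lambda$.

(ii) We adapt an argument of K\"obler, Sch\"oning and Tor\'an \cite{KST} for span functions. If $\mathrm{NP}=\mathrm{UP}$, then guessing $t$ and running an unambiguous machine for $\Lambda$ shows that $\gamma$ is in \#P. Conversely, suppose that $\gamma$ counts the accepting computations of a nondeterministic polynomial time machine. Given $\varphi$, guess two computations of that machine on $N_f$, in strictly increasing lexicographic order, and accept if both accept. Exactly one guess succeeds if $\varphi$ is satisfiable, and none otherwise. So 3-SAT is in UP, and $\mathrm{NP}=\mathrm{UP}$.

(iii) Let $v=|V(N_f)|$ and $s=(2v+2)^{\lceil1/\varepsilon\rceil}$. Take $s$ copies of $N_f$ on disjoint leaf sets, and make their roots the tips of a rooted binary tree. The resulting network $N$ has at most $s(v+1)$ vertices, so $s>2|V(N)|^{1-\varepsilon}$. Also $\gamma(N)=\gamma(N_f)^s\in\{1,2^s\}$. An approximation within the stated factor distinguishes these two values.

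(iv) The failure of each condition is witnessed by a pair of subdivision trees, so the problems are in coNP. Hardness of the first two follows from $N_f$ and $N_h$.

For the third, modify $N_h$ by appending one gadget $\textsc{Delay}(x_i;1)$ for each variable $x_i$ after the last layer. Call the result $N'$. Step~3 of the proof of Theorem~\ref{thm:universal} applies unchanged, and the base trees are unaffected. However, the path from $c_i$ now gains two vertices exactly when $\xi_i=1$. So the subdivision trees of $N'$ are pairwise non-isomorphic. Therefore $\ha(N')=\alpha(N_h)$ and $\beta(N')=\beta(N_h)$, and these are equal if and only if $\varphi$ is unsatisfiable.
\end{proof}

Since $1\le\gamma(N)\le2^{|V(N)|}$, part (iii) would be false for $\varepsilon=0$ unless $\mathrm{P}=\mathrm{NP}$. Part (iv) shows that the criteria for $\alpha=\ha$ and $\ha=\beta$ sought in \cite{H} cannot be checkable in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

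\section{Conclusion and further research directions}\label{sec:conclusion}

The product structure found by Hayamizu in binary networks is a case of a unique prime factorization that exists in every rooted network. Large in-degrees, and multifurcations at non-omnians, do not increase the cost of her five problems. Multifurcating omnians make exact counting hard, while enumeration and optimization remain tractable. Counting up to isomorphism is hard even to approximate in binary networks. We close with two questions that we have not resolved.

\subsection{Faster pre-processing and optimization}
For unrestricted networks, our bounds for the first output and for optimization are those of matching algorithms, and are not linear. Problem~\ref{p:dev} takes linear time when all in-degrees are at most two. Is the same true of Problem~\ref{p:opt}?

\subsection{Base trees of restricted networks}
The networks of Theorem~\ref{thm:universal} rely on long crowns that a single directed path can meet many times. The construction says nothing about networks without omnians, that is, tree-child networks. For these, base trees and displayed trees coincide, and it would be interesting to know whether they can be counted in polynomial time.

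\end{document}
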